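\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.2cm,vmargin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{quoted}{Theorem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\traj}{traj}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Hofer's length spectrum via curve shortening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khanevsky estimated the Hofer energy $l_A(\alpha)$ required to carry a disk of area $A$ around a homology class $\alpha$ of an open surface. His lower bound comes from Floer theory. We obtain it from the maximum principle: under curve shortening on the round sphere, the Hamiltonian of a path of equators solves a heat equation. This gives a short proof of his theorem, with a lower bound whose slope is optimal for the annulus. The same equation also yields his theorem on quasimorphisms $\Ham(M)\to H_1(M;\RR)$.
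\end{abstract}

\maketitle

\section{Introduction and results}

Throughout, $(M,\omega)$ is a connected open symplectic surface of finite type and area $a\le\infty$. If $M$ has boundary, we pass to its interior. A \emph{disk} in $M$ is the interior of a smoothly embedded closed disk. The group $\Ham(M)$ consists of the time-one maps of compactly supported Hamiltonians. It carries Hofer's conjugation invariant norm
\[
 \|\phi\|=\inf_{H\text{ generates }\phi}\ \int_0^1\osc H_t\,dt,\qquad \osc=\max-\min .
\]
Suppose that $\phi$ preserves a disk $D$. The orbit of a point of $D$ under a Hamiltonian isotopy from the identity to $\phi$, closed up inside $D$, has a class $\traj_D(\phi)\in H_1(M;\ZZ)$ which depends only on $\phi$ and $D$. For $\Area(D)=A$, \emph{Hofer's length spectrum} is
\[
 l_A(\alpha)=\inf\{\|\phi\| : \phi(D)=D,\ \traj_D(\phi)=\alpha\}.
\]
The choice of $D$ is immaterial, because $\Ham(M)$ acts transitively on disks of a given area. Inversion and composition show that $l_A$ is even and subadditive.

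If $M$ has genus zero, it is a sphere with punctures $p_0,\dots,p_k$. The classes $\gamma_i$ of small positive loops around the $p_i$ generate $H_1(M;\ZZ)$, with the single relation $\sum\gamma_i=0$. Hence
\[
 \Big|\sum n_i\gamma_i\Big|=\max n_i-\min n_i
\]
is a homogeneous norm. Our aim is a simple proof of the main theorem of \cite{Kh2}, which we state with explicit constants in the last case.

\begin{thm}\label{T:main}
Let $0<A<a$ and $\alpha\in H_1(M;\ZZ)$.
\begin{itemize}
\item For $A\le a/2$ one has $l_A(\alpha)\le 2A$.
\item For $\genus(M)>0$ one has $l_A(\alpha)\le 2A$.
\item For $\genus(M)=0$ and $A>a/2$ one has $(2A-a)\,|\alpha|\le l_A(\alpha)\le A\,|\alpha|$.
\end{itemize}
\end{thm}

The difficult part is the lower bound. For the annulus it answers a question of Le Roux \cite{LR} and was first proved in \cite{Kh1}. The proof in \cite{Kh1,Kh2} embeds $M$ in a sphere of area $2A$ in two ways and subtracts the two pullbacks of the Entov--Polterovich quasimorphism \cite{EnP}, which is built from Floer and quantum homology. Evaluating this difference then takes a $C^0$-continuity theorem \cite{EPP}, the mapping class group of a pair of pants and a flux argument. The later extensions to braids of disks \cite{Mo,MT} use link Floer homology.

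We keep Khanevsky's two embeddings and dispense with the rest. The boundary of the moving disk is a loop of equators, and we straighten all of them at once by curve shortening. The maximum principle controls the Hamiltonian during this process. Once the curves are nearly great circles, one integration by parts gives the estimate. The only substantial result quoted is the classical theorem of Gage and Grayson.

The second theorem of \cite{Kh2} is no longer needed for Theorem~\ref{T:main}. It follows from the same computation if we also quote Wang's theorem on the mean curvature flow of area preserving maps.

\begin{thm}\label{T:qm}
Let $M$ be a disk with $k\ge1$ punctures and let $a/2<A<a$. There are continuum many linearly independent homogeneous quasimorphisms $\rho:\Ham(M)\to H_1(M;\RR)$ such that
\begin{itemize}
\item $\rho$ is Lipschitz in Hofer's metric and continuous in the $C^0$ topology,
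\item $\rho(\phi)=\traj_D(\phi)$ whenever $\phi$ preserves a disk $D$ of area at least $A$.
\end{itemize}
\end{thm}

Sections~\ref{S:up} and~\ref{S:low} prove the upper and lower bounds of Theorem~\ref{T:main}. Section~\ref{S:qm} proves Theorem~\ref{T:qm}. Section~\ref{S:disc} comments on sharpness and on the origin of the tools.

We use Moser's theorem freely, including its version for open surfaces \cite{GS}: diffeomorphic connected surfaces of finite type and the same finite area are symplectomorphic. The unit sphere $S^2$ has longitude $\lambda$, height $z$ and area form $\omega=d\lambda\wedge dz$.

\section{Upper bounds}\label{S:up}

Let $Q\cong\RR/\ZZ\times[0,q]$ be an annulus of area $q$ in $M$, with the standard area form and second coordinate $h$. Suppose its interior contains $\overline D$. Multiply $h$ by a cutoff function which is supported in the interior of $Q$ and equals one on a sub-annulus $\{h_1\le h\le h_2\}$ containing $\overline D$. The resulting Hamiltonian $F$ satisfies $0\le F\le h$ on $Q$. Its time-one map fixes $D$, and the trajectory is the core of $Q$ up to sign. We call this map a \emph{rotation of $Q$}.

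\subsection{Sums of simple loops}
By Moser's theorem a simple loop is isotopic to the core of an annulus of any area $q\in(A,a)$. Rotating this annulus and letting $q\to A$, we get $l_A\le A$ on classes of simple loops.

In genus zero, write $\alpha=\sum n_i\gamma_i$ with $\min n_i=0$. Then $\alpha$ is the sum of the classes $\sum_{n_i\ge m}\gamma_i$ for $m=1,\dots,|\alpha|$. Each of them contains a simple loop, so $l_A(\alpha)\le A|\alpha|$.

In positive genus, the bound $2A$ follows from the next lemma. Both the lemma and the splitting of vectors in its proof are from \cite{Kh2}.

\begin{lem}
If $\genus(M)=g>0$, every $\alpha\in H_1(M;\ZZ)$ is a sum of two classes of simple loops.
\end{lem}

\begin{proof}
Filling in the punctures gives a surjection $H_1(M;\ZZ)\to\ZZ^{2g}$ whose kernel is generated by the loops around the punctures. A primitive vector of $\ZZ^{2g}$ is the class of a nonseparating simple loop in the closed surface \cite[Proposition 6.2]{FM}. Every puncture can be reached from either side of such a loop. Pushing the loop across punctures therefore changes its class in $M$ by any prescribed element of the kernel. So every class with primitive image contains a simple loop. Finally, every vector is a sum of two primitive ones:
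\[
 (x_1,x_2,x_3,\dots)=(1,x_2-1,x_3,\dots)+(x_1-1,1,0,\dots).\qedhere
\]
\end{proof}

\subsection{The case $A\le a/2$}
Only genus zero remains. We use the commutator estimate $\|g^{-1}f^{-1}gf\|\le2\|g\|$, as in \cite{ElP}. If the isotopy of $f$ carries $D$ along $\alpha$ and leaves $g(D)$ at rest, then this commutator also carries $D$ along $\alpha$. To cover $A=a/2$ we allow a small error.

Discarding neighborhoods of the ends and rescaling, we may assume $a=2A=4\pi$. Then $M$ is $S^2$ with punctures, which we may place where we like. Choose an even function $u(\lambda)$ of mean zero with $|u|<\varepsilon$ and $u(0)>0$. The disks
\[
 D=\{z>u(\lambda)\},\qquad D'=\{z<-u(\lambda)\}
\]
have area $A$. They are exchanged by the half-turn about the point $\lambda=z=0$, which has a Hamiltonian with values in $[0,A]$. Take a small round cap about this point, disjoint from $\overline D$, and put the punctures in it on the circle $z=0$. Cutting off the Hamiltonian inside the cap gives $g\in\Ham(M)$ with $g(D)=D'$ and $\|g\|\le A$.

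Fix $i$. Since $u>0$ at the punctures, there are functions $v(\lambda),w(\lambda)$ with
\[
 -\varepsilon<v<w<\varepsilon,\qquad v<u,\qquad -u<w,
\]
which are both negative at $p_i$ and both positive at the other punctures. Remove a tiny disk around $p_i$ from $\{z\ge v\}$. This leaves an annulus $Q\supset\overline D$ with core $\gamma_i$. It meets $\overline{D'}$ only in the collar $\{v\le z\le w\}$, whose area is less than $\delta=4\pi\varepsilon$. Choose the coordinate $h$ on $Q$ so that this collar is a sublevel set.

The Hamiltonian of a rotation $f_i$ of $Q$ is then less than $\delta$ near $\overline{D'}$. Cutting it off there gives a map $f_i'$ whose isotopy leaves $D'$ at rest, with $\|f_i'^{-1}f_i\|\le\delta$. After inverting both maps if necessary, $\traj_D(f_i)=\gamma_i$.

For $\alpha=\sum n_i\gamma_i$ put $f=\prod f_i^{n_i}$ and $f'=\prod (f_i')^{n_i}$. The map $\phi=g^{-1}f'^{-1}gf$ moves $D$ along $\alpha$, then to $D'$, and then back by the same route. Hence
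\[
 l_A(\alpha)\le\|\phi\|\le\|g^{-1}f'^{-1}gf'\|+\|f'^{-1}f\|\le 2A+\delta\sum|n_i| .
\]
Letting $\varepsilon\to0$ completes the proof of the upper bounds.

\section{Lower bound}\label{S:low}

\subsection{Graded equators}
Let $J$ be the positive quarter-turn in $TS^2$. The Hamiltonian vector field of $H$ is $J\nabla H$. For a unit vector field $\xi$ along a map into $S^2$, put $\eta_\xi=\langle\nabla\xi,J\xi\rangle$. Turning $\xi$ through an angle $\beta$ adds $d\beta$ to this one-form. Since the curvature is one, $d\eta_\xi=-\omega$, where we omit the pullback from the notation. For the field pointing east, $\eta_\xi=z\,d\lambda$.

An \emph{equator} is an oriented smooth simple closed curve $L\subset S^2$ which bisects the area. Denote its arc length, unit tangent and geodesic curvature by $s$, $T$ and $\kappa$. By Gauss--Bonnet, $\int_L\kappa\,ds=0$. So there is a function $\theta:L\to\RR$ with $\theta_s=\kappa$, unique up to a constant. We call $\Lambda=(L,\theta)$ a \emph{graded equator}, and write $\Lambda+b=(L,\theta+b)$ for $b\in\RR$.

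Let $\Lambda_t$ be a smooth path of graded equators. On the surface $\{(x,t):x\in L_t\}$ the form $d\theta-\eta_T$ vanishes along each $L_t$. Thus
\begin{equation}\label{E:ham}
 d\theta-\eta_T=H\,dt
\end{equation}
for a function $H$, which we call the \emph{Hamiltonian of the path}. Derivatives in a parameter, such as $\partial_t$, will always be taken in the direction normal to the curves. If the normal velocity is $vJT$, then $\eta_T(\partial_t)=v_s$ and $\partial_t(ds)=-\kappa v\,ds$. The differential of \eqref{E:ham} is $\omega=dH\wedge dt$, which says that $v=H_s$. Therefore
\begin{equation}\label{E:var}
 \partial_t\theta=H_{ss}+H,\qquad \partial_t(ds)=-\theta_sH_s\,ds .
\end{equation}

Now let $L_t$ be the image of $L_0$ under the flow of a function $H_t$ on $S^2$. The normal velocity is again $H_s$. So for any smooth choice of gradings, the Hamiltonian of the path differs from $H_t|_{L_t}$ by a function of $t$. Adding $q(t)$ to the gradings adds $q'(t)$ to the Hamiltonian. Hence each grading of $L_0$ extends uniquely to a path with Hamiltonian $H_t|_{L_t}$. We denote its endpoint by $\widehat H\Lambda_0$.

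\begin{prop}\label{P:c}
There is a real function $c$ on graded equators such that every path $\Lambda_t$ with Hamiltonian $H$ satisfies
\[
 \int_0^1\min_{L_t}H\,dt\ \le\ c(\Lambda_1)-c(\Lambda_0)\ \le\ \int_0^1\max_{L_t}H\,dt .
\]
In particular, taking $H$ constant, $c(\Lambda+b)=c(\Lambda)+b$.
\end{prop}

\begin{proof}[Proof of the lower bound in Theorem~\ref{T:main}]
Rescale so that $A=2\pi$, and define $r_0\in(0,\frac12)$ by $4\pi r_0=2A-a$. Let $\alpha=\sum n_i\gamma_i\ne0$. Identify $M$ with the band $\{|z|<1-r_0\}$ minus finitely many points, so that the two ends of the band are punctures with the largest and the smallest $n_i$. Then $\alpha$ winds $n=\pm|\alpha|$ times around the band. For $|r|\le r_0$ we have area preserving embeddings
\[
 j_r:M\to S^2,\qquad j_r(\lambda,z)=(\lambda,z+r).
\]

Let $H$ generate an isotopy $\phi_t$ of $M$ with $\phi_1(D)=D$ and trajectory $\alpha$. Extend $H^r=H\circ j_r^{-1}$ by zero to $S^2$. The curves $j_r\phi_t(\partial D)$ form a loop of equators. So if $\Lambda$ is $j_r(\partial D)$ with any grading, then $\widehat{H^r}\Lambda=\Lambda+b_r$ for some number $b_r$. By Proposition~\ref{P:c}, all the $b_r$ lie between $\int\min H_t\,dt$ and $\int\max H_t\,dt$.

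To compute $b_r$, choose a path $x(t)\in\phi_t(\partial D)$ with $x(1)=x(0)$. It represents $\alpha$. Let $\beta(t)$ be the angle from east to the tangent of the equator at $j_r(x(t))$. Integrating \eqref{E:ham} gives
\[
 b_r=\int_0^1H_t(x(t))\,dt+\int d\beta+\int_x(z+r)\,d\lambda .
\]
The middle term belongs to $2\pi\ZZ$ and is continuous in $r$, so it is constant. Thus
\begin{equation}\label{E:shift}
 b_r-b_{-r}=4\pi r\,n .
\end{equation}
For $r=r_0$ we get $(2A-a)|\alpha|\le\int_0^1\osc H_t\,dt$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:c}}
The curve shortening flow moves a curve with normal velocity $\kappa JT$. We denote its time by $\tau$. By standard parabolic theory, its solutions are unique and depend smoothly on the initial curve.

\begin{quoted}[Gage \cite{Ga}, Grayson \cite{Gr}; see {\cite[Theorem 1.1]{BLZ}}]
Under curve shortening, a smooth simple closed curve in $S^2$ stays simple. Either it shrinks to a point in finite time, or it exists for all time and converges smoothly to a great circle.
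\end{quoted}

The enclosed area $S$ satisfies $S'=-\int\kappa\,ds=S-2\pi$. So an equator remains an equator, and it converges to a great circle.

\medskip
\underline{Step I:} the heat equation.
Since $\kappa=\theta_s$, any choice of gradings along the flow has a Hamiltonian of the form $\theta+p(\tau)$. Adding to the gradings the solution of $q'=q-p$, $q(0)=0$, makes the Hamiltonian equal to the grading. This defines a semiflow $\Phi^\tau$ on graded equators.

Apply it to a whole path $\Lambda_t$, $0\le t\le1$. For the two-parameter family $\Phi^\tau\Lambda_t$, equation \eqref{E:ham} becomes
\begin{equation}\label{E:two}
 d\theta-\eta_T=H\,dt+\theta\,d\tau ,
\end{equation}
where $H$ is the given Hamiltonian at $\tau=0$. The differential is $\omega=dH\wedge dt+d\theta\wedge d\tau$. Evaluate it on $(\partial_t,\partial_\tau)$. The left side vanishes, because both velocities are normal to the same curve. Hence $\partial_\tau H=\partial_t\theta$. Together with \eqref{E:var}, applied in each parameter, this gives
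\begin{equation}\label{E:heat}
 \partial_\tau H=H_{ss}+H,\qquad \partial_\tau\theta=\theta_{ss}+\theta .
\end{equation}
So $e^{-\tau}H$ and $e^{-\tau}\theta$ solve the heat equation on a closed curve. By the maximum principle, for each $t$ their ranges form nested decreasing families of intervals as $\tau$ grows.

\medskip
\underline{Step II:} the definition of $c$.
The length $\ell(t,\tau)$ of $\Phi^\tau\Lambda_t$ decreases to $2\pi$. By Dini's theorem it does so uniformly in $t$. At each time
\[
 (\osc\theta)^2\le\Big(\int|\kappa|\,ds\Big)^2\le\ell\int\kappa^2ds=-\tfrac12\,\partial_\tau(\ell^2).
\]
By Step I, $\osc\theta$ grows at most by the factor $e$ in unit time. Integrating over $[\tau-1,\tau]$, we find that at time $\tau$
\[
 (\osc\theta)^2\le\tfrac{e^2}{2}\big(\ell(t,\tau-1)^2-4\pi^2\big).
\]
Thus $\osc\theta\to0$ uniformly in $t$. In particular, for any $\Lambda$ the ranges of $e^{-\tau}\theta$ on $\Phi^\tau\Lambda$ shrink to a single number. We define $c(\Lambda)$ to be this number. By construction,
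\begin{equation}\label{E:c}
 \min_L\theta\le c(\Lambda)\le\max_L\theta,\qquad c(\Phi^\tau\Lambda)=e^\tau c(\Lambda).
\end{equation}

\medskip
\underline{Step III:} the estimate.
Fix $\tau$ so large that $\osc\theta<\pi/2$ on every $\Phi^\tau\Lambda_t$. The range of $\theta$ then contains a unique number $m=m(t)$ with
\[
 \int\sin(\theta-m)\,ds=0 .
\]
Since $\cos(\theta-m)>0$, it is smooth in $t$. Differentiate using \eqref{E:var}:
\[
 0=\int\Big(\cos(\theta-m)\,(H_{ss}+H-m')-\sin(\theta-m)\,\theta_sH_s\Big)ds=\int\cos(\theta-m)\,(H-m')\,ds .
\]
The two terms which disappeared add up to $(\cos(\theta-m)H_s)_s$. So $m'(t)$ is a weighted average of $H$ at time $\tau$. By Step I, $e^{-\tau}m'(t)$ lies in the range of the original Hamiltonian on $L_t$. Integrate over $t$ and let $\tau\to\infty$. Since $e^{-\tau}m(t)\to c(\Lambda_t)$, the proposition follows. This completes the proof of Theorem~\ref{T:main}.\qed

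\section{Construction of the quasimorphisms}\label{S:qm}

A function $\mu$ on a group is a \emph{quasimorphism} if $|\mu(fg)-\mu(f)-\mu(g)|$ is bounded; the least bound is its \emph{defect}. It is \emph{homogeneous} if $\mu(g^m)=m\mu(g)$ for $m\in\ZZ$, and in that case it is conjugation invariant. For any quasimorphism, $\lim\mu(g^m)/m$ exists and is a homogeneous quasimorphism.

Concatenation and reversal of isotopies show that the transformations $\widehat H$ of the set of graded equators form a group $G$. We need a formula for them. Let $\psi_t$ be a path in $\Ham(S^2)$ with Hamiltonian $F$, and let $U$ be the isometric factor in the polar decomposition of $d\psi_t$. The one-form $\sigma=\eta_{U\xi}-\eta_\xi$ on the product of $S^2$ with the time interval does not depend on the local unit field $\xi$. It satisfies $d\sigma=-d(F\circ\psi)\wedge dt$. Hence
\begin{equation}\label{E:Theta}
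 \sigma+(F\circ\psi)\,dt=d\Theta
\end{equation}
for some function $\Theta$.

Let $(L_t,\theta)$ be a path with Hamiltonian $K$. The tangent of $\psi_t(L_t)$ is obtained by turning $UT$ through an angle $\beta$ with $|\beta|<\pi/2$, because the other polar factor is positive definite. Adding \eqref{E:ham} and \eqref{E:Theta} shows that
\begin{equation}\label{E:image}
 \text{the path }\ (\psi_t(L_t),\ \theta+\Theta+\beta)\ \text{ is graded and has Hamiltonian }\ K+F\circ\psi .
\end{equation}
Here functions on $L_t$ are carried to its image by $\psi_t$.

Take for $\psi_t$ the flow of $H$, with $\Theta_0=0$ and $K=0$. We get $\widehat H(L,\theta)=(\psi_1(L),\theta+\Theta_1+\beta)$. This has two consequences.
\begin{itemize}
\item[(a)] If $H$ vanishes near the north pole, so does $\Theta_1$. Since $d\Theta_1$ is determined by $\psi_1$, among such $H$ the transformation $\widehat H$ depends only on $\psi_1$.
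\item[(b)] For a Hamiltonian $K$ on $S^2$, we have $\widehat H\widehat K\widehat H^{-1}=\widehat{K\circ\psi_1^{-1}}$. This is \eqref{E:image} for the constant path $(\psi_1,\Theta_1)$.
\end{itemize}

\begin{prop}\label{P:qm}
For each $g\in G$, the number $c(g\Lambda)-c(\Lambda)$ varies by at most $\pi$ as $\Lambda$ ranges over the graded equators.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{T:qm}]
By Proposition~\ref{P:qm}, $g\mapsto c(g\Lambda)-c(\Lambda)$ is a quasimorphism on $G$, and its homogenization $\mu$ does not depend on $\Lambda$. If $g\Lambda=\Lambda+b$ for some $\Lambda$, then $\mu(g)=b$. By Proposition~\ref{P:c}, $\mu(\widehat H)$ lies between $\int\min H_t\,dt$ and $\int\max H_t\,dt$.

Normalize $A=2\pi$. For each $i=1,\dots,k$ identify $M$ with a punctured band as in Section~\ref{S:low}, with upper end $p_i$, lower end $p_0$ and the other punctures at heights $|z|>r_0$. For $0<r\le r_0$ and $\phi$ generated by $H$, put
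\[
 \rho_{r,i}(\phi)=\frac{\mu(\widehat{H^r})-\mu(\widehat{H^{-r}})}{4\pi r},\qquad \rho=\rho_r=\sum_{i=1}^k\rho_{r,i}\,\gamma_i .
\]
By (a), these are well defined homogeneous quasimorphisms on $\Ham(M)$. Let $R$ be the defect of $\rho$.

\emph{Lipschitz property.} We have $|\rho_{r,i}(\phi)|\le\|\phi\|/(4\pi r)$, so $|\rho(\phi)|\le C\|\phi\|$ for a constant $C$. Then
\[
 m|\rho(\phi)-\rho(\psi)|\le R+C\|\phi^m\psi^{-m}\|\le R+Cm\|\phi\psi^{-1}\|.
\]
Divide by $m$ and let $m\to\infty$.

\emph{Trajectories.} For an invariant disk of area $A$ the claim is \eqref{E:shift}. Next, $\rho$ vanishes on $\Ham(B)$ for every disk $B\subset M$. Indeed, $B$ is simply connected, so the isotopy from $j_{-r}|_B$ to $j_r|_B$ extends to a Hamiltonian isotopy of $S^2$. Hence $\widehat{H^r}$ and $\widehat{H^{-r}}$ are conjugate by (b).

Now let $\phi$ preserve a disk $B$ of area greater than $A$. Choose a disk $D$ of area $A$ with $\overline D\subset B$, and $f_m\in\Ham(B)$ with $f_m\phi^m(D)=D$. Then $m\traj_B(\phi)=\rho(f_m\phi^m)$ is within $R$ of $m\rho(\phi)$ for all $m$. So $\rho(\phi)=\traj_B(\phi)$.

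\emph{Continuity.} View $M$ as a punctured Euclidean disk. Fix disks $D,B$ with $\overline D\subset B$ and $\Area(D)=A$, and an arc in $M$ from $D$ to the outer boundary. Let $\phi$ be sufficiently $C^0$-close to the identity. Then $\phi(\overline D)\subset B$, so $f\phi(D)=D$ for some $f\in\Ham(B)$. For $y$ on the arc, close the orbit of $y$ by the segment from $\phi(y)$ to $y$. These loops vary continuously in $M$ and are constant near the outer boundary. Hence $\traj_D(f\phi)=0$, and so $|\rho(\phi)|\le R$.

We conclude by Shtern's argument (see \cite{EPP}). If $\phi_\nu\to\phi$, then $\phi_\nu^m\phi^{-m}$ tends to the identity for each fixed $m$. Thus $m|\rho(\phi_\nu)-\rho(\phi)|\le2R$ for large $\nu$.

\emph{Independence.} As in \cite{Kh2}, test on functions $H=H(z)$ in the band for $i=1$. The circle $z=-r$ is invariant and $j_r$ maps it to an equator, so $\mu(\widehat{H^r})=H(-r)$. Hence $\rho_{r,1}$ takes the value $(H(-r)-H(r))/(4\pi r)$. These functionals of $H$ are linearly independent for $r\in(0,r_0]$.
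\end{proof}

It remains to prove Proposition~\ref{P:qm}. We use the following result.

\begin{quoted}[Wang {\cite[Theorems A and 3.1, Corollary C]{Wa}}]
For $\psi\in\Ham(S^2)$, the mean curvature flow of the graph of $\psi$ in $S^2\times S^2$ exists for all $t\ge0$. It consists of graphs of area preserving diffeomorphisms $\psi_t$, which converge smoothly to an isometry.
\end{quoted}

\begin{proof}[Proof of Proposition~\ref{P:qm}]
Write $g(L,\theta)=(\psi(L),\theta+\Theta_0+\beta)$. Let $\psi_t$ be Wang's flow starting at $\psi$, with velocity field $X$ and Hamiltonian $F$. Extend $\Theta_0$ to $\Theta_t$ by \eqref{E:Theta}.

\underline{Step I:} we may take $F\circ\psi=\Theta$.
The graph of $\psi_t$ is Lagrangian for the K\"ahler structure $\mathbb J=(-J,J)$. Let $V=(v,d\psi_t\,v)$ be a tangent vector and $E_1,E_2$ an orthonormal tangent frame. The normal part of $(0,X)$ is the mean curvature vector, and the cubic form $\langle\nabla_{\cdot}\,\cdot,\mathbb J\,\cdot\rangle$ of a Lagrangian is symmetric. Therefore
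\[
 d(F\circ\psi)(v)=\langle(0,X),\mathbb JV\rangle=\sum_i\langle\nabla_{E_i}E_i,\mathbb JV\rangle=\sum_i\langle\nabla_VE_i,\mathbb JE_i\rangle .
\]
Locally on a dense open set there is a smooth unit field $\xi$ with $d\psi_t\,\xi=\tan\chi\cdot U\xi$ for a function $\chi$. There we can take
\[
 E_1=(\cos\chi\cdot\xi,\ \sin\chi\cdot U\xi),\qquad E_2=(\sin\chi\cdot J\xi,\ \cos\chi\cdot JU\xi),
\]
and the last sum equals $\eta_{U\xi}(v)-\eta_\xi(v)=d\Theta_t(v)$. By continuity this holds everywhere, so $F\circ\psi-\Theta$ is a function $p(t)$. Adding $q'(t)$ to $F$ adds $q(t)$ to $\Theta$, and the solution of $q'=q-p$, $q(0)=0$, removes the difference. Note also that $\osc\Theta_t\to0$, since $\sigma$ vanishes for an isometry.

\underline{Step II:} comparison with curve shortening.
Let $\Lambda'_t$ be the image \eqref{E:image} of $\Phi^t\Lambda$, so that $\Lambda'_0=g\Lambda$. Its grading is $\theta+\Theta+\beta$ and its Hamiltonian is $\theta+\Theta$. They differ by less than $\pi/2$. By \eqref{E:heat} and the maximum principle, the Hamiltonian and the grading of the family $\Phi^\tau\Lambda'_t$ differ by at most $\frac\pi2e^\tau$. By \eqref{E:two}, this difference is the Hamiltonian of the path $t\mapsto\Phi^{N-t}\Lambda'_t$, $0\le t\le N$. Proposition~\ref{P:c} and \eqref{E:c} now give
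\[
 |c(\Lambda'_N)-e^Nc(g\Lambda)|\le\tfrac\pi2e^N .
\]
On the other hand, $\beta$ and the oscillations of $\theta$ and $\Theta$ stay bounded as $N\to\infty$. So \eqref{E:c} gives $c(\Lambda'_N)=e^Nc(\Lambda)+\max\Theta_N+O(1)$. Consequently
\[
 |c(g\Lambda)-c(\Lambda)-e^{-N}\max\Theta_N|\le\tfrac\pi2+O(e^{-N}).
\]
The term $e^{-N}\max\Theta_N$ does not involve $\Lambda$. Compare two choices of $\Lambda$ and let $N\to\infty$.
\end{proof}

\section{Discussion}\label{S:disc}

\subsection{Sharpness}
Let $M$ be an annulus of area one, $\gamma$ a generator of its homology and $A>\frac12$. It is shown in \cite{Kh1} that
\[
 \tfrac12(2A-1)|n|\le l_A(n\gamma)<(2A-1)|n|+1 .
\]
Theorem~\ref{T:main} removes the factor $\frac12$. Hence $l_A(n\gamma)/|n|\to2A-1$ as $|n|\to\infty$, and the constant $2A-a$ cannot be improved in general.

\subsection{Origin of the tools}
A graded equator is essentially a Legendrian lift of the curve, and $\theta$ is its Lagrangian angle. The lifted flow $\Phi^\tau$ and the heat equation for the angle are familiar in Legendrian and Lagrangian mean curvature flow; see \cite{Sm,TY}. The first step in the proof of Proposition~\ref{P:qm} is the classical formula for the mean curvature of a Lagrangian. The pairing $\int H\cos\theta\,ds$ appears in Solomon's work on Lagrangian paths \cite{So}. The function $\Theta$ compares the derivative of a Hamiltonian map with its prequantum lift, an idea used by Py to build quasimorphisms in higher genus \cite{Py}.

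What is added here is the use of the first equation in \eqref{E:heat} to bound Hofer's norm. It lets $c$ play the part of a Lagrangian spectral invariant and $\mu$ that of the Entov--Polterovich quasimorphism. We neither prove nor use that they agree with these Floer-theoretic invariants.

\end{document}
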